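\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ds}{\mathsf{d}}
\newcommand{\Sym}{\mathsf{S}}
\newcommand{\pt}{\partial}
\newcommand{\hpt}{\widehat{\partial}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\DeclareMathOperator{\ad}{ad}

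\begin{document}

\title[Singular vectors for $E(3,6)$: a short proof.]
{Singular vectors for the exceptional Lie superalgebra $E(3,6)$:
a short proof of the classification.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kac--Rudakov classification of singular vectors
in the generalized Verma modules over $E(3,6)$. The twelve families of the
classification are all obtained from three families of singular vectors for
the finite-dimensional subalgebra $W(0|3)$. The argument proves both that
these vectors are singular and that there are no others, and it needs no
preliminary restriction on the highest weight.
\end{abstract}

\maketitle

\section{Introduction.}

The Lie superalgebra $E(3,6)$ is one of the five exceptional members of Kac's
list of simple infinite-dimensional linearly compact Lie superalgebras
\cite{K}. Its irreducible representations were described by Kac and Rudakov
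in three papers. In \cite{KR1} they proved that a generalized Verma module
with $s\ell(3)$-highest weight $(p,q)$ is irreducible unless $pq=0$. In
\cite{KR2} they constructed singular vectors and the associated complexes.
The main theorem of \cite{KR3} says that this list of singular vectors is
complete.

The proof in \cite{KR3} starts from the theorem of \cite{KR1}. It tabulates
$s\ell(3)$-highest vectors, classifies two auxiliary kinds of vectors
(quasi-singular and semi-singular), and finally tests fourteen groups of
candidates. We know of no shorter proof in the literature. Grozman, Leites and
Shchepochkina \cite{GLS} report computer calculations that agree with the
answer, and the recent classification for the related algebra $E(3,8)$
\cite{CCK2} also uses a computer.

Here we prove the same theorem (Theorem~\ref{T:main}) by a different route.
We multiply a singular vector by odd elements $\ds_i^+$ of degree $-1$ until
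all three of them annihilate it. The product has the form
$\ds_1^+\ds_2^+\ds_3^+s$, and $s$ turns out to be singular again, in a
slightly larger module. Both the vector $s$ and the way back from $s$ to the
original vector are governed by a single lemma on the Grassmann algebra in
three generators. That lemma is proved in Section~3 and transferred to the
elements $\ds_i^-$ in Section~4. The reduction is carried out in Section~5,
and the list is read off in Section~6. Apart from the construction of
$E(3,6)$, the only fact about it that we quote is that its positive part is
generated in degree one. In particular, the theorem of \cite{KR1} is obtained
as a consequence.

Several ingredients are known. The subalgebra $W(0|3)$ appears in
Shchepochkina's construction of $E(3,6)$ with a grading of depth one
\cite{Sh}; singular vectors for that grading were studied by Kochetkov and in
\cite{GLS}. Lemma~\ref{L:W} is a small case of the description of induced
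$W(0|n)$-modules by Bernstein and Leites \cite{BL}, and its analogue for
$S(0|3)$ is used in \cite{KR1}; we include a proof. Multiplying by odd root
vectors to change the Borel subalgebra is the method of odd reflections
\cite{LSS}. The filtration by the number of odd factors was used to bound the
degrees of singular vectors in \cite{B,CCK1,CCK2}. The substitution of
Section~4 is a form of the operators $\delta_i$ of \cite{KR2}.

The ground field is $\CC$.

\section{Notations and basic relations.}

We use the realization of $L=E(3,6)$ inside $E(5,10)$, see \cite{CK,KR1}. The
even part of $E(5,10)$ consists of the divergence-free formal vector fields
in $x_1,\dots,x_5$. They act by Lie derivatives on the odd part, which
consists of the closed $2$-forms. With $\ds_{jk}=\ds x_j\wedge\ds x_k$, the
bracket of forms is
$[f\ds_{jk},g\ds_{lm}]=\sum_i\ep_{ijklm}fg\,\pt_i$. The subalgebra $L$ is the
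zero component of the grading in which $x_1,x_2,x_3$ have degree $0$, the
variables $z_+=x_4$ and $z_-=x_5$ have degree $1$, and $\ds$ has degree
$-\frac12$.

From now on the indices of coordinates run over $1,2,3$. The consistent
grading $L=\prod_{j\ge-2}\fg_j$ has
\[
\fg_{-2}=\langle\hpt_i\rangle,\qquad
\fg_{-1}=\langle\ds_i^+,\ds_i^-\rangle,\qquad
\fg_0=s\ell(3)\oplus s\ell(2)\oplus\CC Y,
\]
where $\hpt_i=\pt/\pt x_i$, $\ds_i^+=\ds_{i4}$, $\ds_i^-=\ds_{i5}$. We take
the following basis of $\fg_0$:
\[
e_3=x_4\pt_5,\quad f_3=x_5\pt_4,\quad h_3=x_4\pt_4-x_5\pt_5,\quad
G_{ij}=x_i\pt_j-\delta_{ij}\,x_5\pt_5 .
\]
The $G_{ij}$ are the matrix units of a subalgebra $\fl\cong g\ell(3)$, which
commutes with $h_3$ and normalizes $\CC e_3$. The element
$Y=\frac23\sum G_{ii}-h_3$ acts on $\fg_j$ as $j/3$.

The space $\fg_1$ consists of the closed linear combinations of the forms
$x_k\ds_l^\pm$ and $z_\pm\ds_{kl}$. It is the sum of the eigenspaces
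$\fg_1^\pm$ of $h_3$ with eigenvalues $\pm1$. We have
$\fg_1^+=[e_3,\fg_1^-]$, and the nine forms
\[
X_{kl}=x_k\ds_l^--z_-\ds_{kl}
\]
are a basis of $\fg_1^-$. The definitions give $[e_3,\ds_i^-]=\ds_i^+$,
$[f_3,\ds_i^+]=\ds_i^-$ and
\begin{align}
[\ds_i^\pm,\ds_j^\pm]&=0,&
[\ds_i^+,\ds_j^-]&=-\textstyle\sum_k\ep_{ijk}\hpt_k,\label{eq:dd}\\
[G_{km},\ds_i^+]&=\delta_{mi}\ds_k^+,&
[G_{km},\ds_i^-]&=\delta_{mi}\ds_k^--\delta_{km}\ds_i^-,\label{eq:Gd}\\
[X_{kl},\ds_i^+]&=\textstyle\sum_m\ep_{lim}G_{km},&
[X_{kl},\ds_i^-]&=\ep_{lik}f_3.\label{eq:Xd}
\end{align}

Put $L_-=\fg_{-2}\oplus\fg_{-1}$ and $L_+=\prod_{j>0}\fg_j$. A vector is
\emph{singular} if $L_+$ annihilates it. It is known that $\fg_1$ generates
$L_+$ (\cite{CK}, see also \cite[Proposition~2.2]{KR1}). Hence
\begin{equation}\label{eq:crit}
\text{\it a vector annihilated by $e_3$ and by $\fg_1^-$ is singular.}
\end{equation}
A \emph{highest vector} is a non-zero common eigenvector of $h_3$ and the
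$G_{ii}$ that is annihilated by $e_3$ and by the $G_{ij}$ with $i<j$. By
\emph{weight} we mean the triple of eigenvalues of the $G_{ii}$; the
eigenvalue of $h_3$ is called the \emph{$h_3$-weight}. We write
$\one=(1,1,1)$.

\medskip
Let $F=F(\la)$ be the finite-dimensional irreducible $\fl$-module with
highest weight $\la$ and highest vector $v_\la$, and let $r\ge0$ be an
integer. We make $F[t]$ a $\fg_0$-module by the formulae
\begin{equation}\label{eq:Ft}
e_3=\pt_t,\quad h_3=r-2t\pt_t,\quad f_3=rt-t^2\pt_t,\quad
G_{ij}=G_{ij}|_F-\delta_{ij}\,t\pt_t .
\end{equation}
The polynomials of degree $\le r$ form an irreducible submodule $V$, and
every finite-dimensional irreducible $\fg_0$-module arises in this way.
Letting $L_+$ act by zero and inducing to $L$, we get the generalized Verma
module $M(V)$ together with a larger module:
\[
M(V)=U(L_-)\otimes V\ \subset\ \tM=U(L_-)\otimes F[t].
\]
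We define the \emph{degree} on $\tM$ by $\deg\ds_i^\pm=1$, $\deg\hpt_i=2$,
$\deg F[t]=0$. Then $\fg_j$ lowers the degree by $j$. As $Y$ is a scalar on
$F[t]$, highest vectors are homogeneous. A highest singular vector is
\emph{non-trivial} if its degree is positive.

Let $\Sym=\CC[\hpt_1,\hpt_2,\hpt_3]$, and let
$\La^\pm=\bigoplus_n\La_n^\pm$ be the Grassmann algebra generated by the
$\ds_i^\pm$. For a parameter $\tau$, the three elements
$\ds_i(\tau)=\ds_i^++\tau\ds_i^-$ also generate a Grassmann algebra. As in
\cite{KR2,KR3}, we define $a,b,c,d\in U(L_-)$ by
\begin{equation}\label{eq:A}
A(\tau)=\ds_1(\tau)\ds_2(\tau)\ds_3(\tau)=a+\tau b+\tau^2c+\tau^3d .
\end{equation}
The element $a=\ds_1^+\ds_2^+\ds_3^+$ commutes with $s\ell(3)$ and $e_3$. For
$u\in\tM$ we denote by $u(0)\in U(L_-)\otimes F$ its value at $t=0$.

\begin{Lemma}\label{L:easy}
{\rm(a)} $e_3u=0$ if and only if $u=\exp(-t\ad e_3)\,u(0)$, where $\ad e_3$
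acts on the factor $U(L_-)$.

{\rm(b)} The $h_3$-weights occurring in degree $n$ in $U(L_-)\otimes F$ are
at least $r-n$, and the eigenspace for $r-n$ is $\La_n^-\otimes F$.

{\rm(c)} The common kernel of $\ds_1^+,\ds_2^+,\ds_3^+$ in $U(L_-)\otimes F$
is $a\,\Sym\La^-\otimes F$. Multiplication by $a$ is injective on
$\Sym\La^-\otimes F$.
\end{Lemma}

\begin{proof}
On $\tM$ the element $e_3$ acts as $\ad e_3+\pt_t$, which gives (a). Parts
(b) and (c) follow from the Poincar\'e--Birkhoff--Witt decomposition
$U(L_-)=\La^+\otimes\Sym\otimes\La^-$.
\end{proof}

To write down the answer we need two kinds of modules $F$. They are the
spaces of forms of degree $p$ in $x_1,x_2,x_3$ and of degree $q$ in
$\pt_1,\pt_2,\pt_3$, on which $G_{ij}$ acts as the natural operator
$x_i\pt_j$ plus $\frac\theta2\delta_{ij}$, with $\theta\in\CC$. Their highest
vectors and highest weights are
\[
x_1^p,\quad (p,0,0)+\tfrac\theta2\one
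\qquad\text{and}\qquad
\pt_3^q,\quad (0,0,-q)+\tfrac\theta2\one .
\]
For $g\in F$, our $g\,t^j$ is the vector $g\cdot z_+^{r-j}z_-^j[\theta]$ of
\cite{KR3}. We multiply in the algebra $U(L_-)\otimes\CC[\pt_1,\pt_2,\pt_3]$
when convenient, and put
\[
\Delta^\pm=\textstyle\sum_i\ds_i^\pm\otimes\pt_i,\qquad
\hD=\sum_i\hpt_i\ds_i^-\in U(L_-).
\]

\section{Singular vectors for the subalgebra $W(0|3)$.}

In this section we write $\ds_i$ for $\ds_i^+$. The elements $\ds_i$,
$G_{ij}$, $X_{kl}$ generate a copy of $W(0|3)$, although we shall use only
their commutation relations. They preserve the subspace
\[
K(\la)=\La^+\otimes F(\la)
\]
of $\tM$, and their action on it is independent of $r$. For a cyclic
permutation $(i,j,l)$ of $(1,2,3)$, the first relation in \eqref{eq:Xd} reads
\begin{equation}\label{eq:cyc}
[X_{kl},\ds_i]=G_{kj},\qquad [X_{kl},\ds_j]=-G_{ki},\qquad [X_{kl},\ds_l]=0 .
\end{equation}

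\begin{Definition}\label{D:special}
The weights $\la$ in the following table are called \emph{special}. To each
of them we attach a vector $\om_\la\in K(\la)$, the weight $\la'$ of this
vector, and an element $Q_\la\in\La^+$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c|c|c}
\text{type}&\qquad\la&\theta&\om_\la&\la'&Q_\la\\ \hline
\mathrm{I}&(p,0,0),\ p\ge0&0&\ds_1x_1^p&(p+1,0,0)&\ds_2\ds_3\\
\mathrm{II}&(-1,-1,-1-q),\ q\ge1&-2&\Delta^+\pt_3^{q-1}&(-1,-1,-q)&\ds_1\ds_2\\
\mathrm{III}&(-1,-1,-1)&-2&a&(0,0,0)&1
\end{array}
\]
\end{Definition}

Notice that $Q_\la\om_\la=a\,v_\la$ in all three cases.

\begin{Lemma}\label{L:W}
The space $K(\la)$ contains a highest vector of positive degree annihilated
by $\fg_1^-$ if and only if $\la$ is special. Such a vector is proportional
to $\om_\la$.
\end{Lemma}

\begin{proof}
Let $\om$ be such a vector, let $(i,j,l)$ be a cyclic permutation, and put
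$G'_{km}=G_{km}+\delta_{km}$. We compute with \eqref{eq:Gd} and
\eqref{eq:cyc}.

\smallskip
{\bf Degree 1.} For $\om=\sum\ds_mv_m$ we have
$X_{kl}\om=G_{kj}v_i-G_{ki}v_j$. So the condition $\fg_1^-\om=0$ says that
\begin{equation}\label{eq:sym}
G_{km}v_n=G_{kn}v_m\quad\text{for all }k,m,n .
\end{equation}
Since $\om$ is highest, $G_{km}v_n=-\delta_{kn}v_m$ for $k<m$ and all $n$.
Now let $n$ be the largest index with $v_n\ne0$. Then $v_n$ is a highest
vector of $F$. By \eqref{eq:sym}, $\la_mv_n=G_{mn}v_m$, and this equals $0$
for $m>n$ and $-v_n$ for $m<n$.

The case $n=1$ gives type I. The case $n=2$ gives $\la_1=-1$, $\la_3=0$,
which is not dominant. The case $n=3$ gives type II, with $q\ge1$ because the
weight $\la+(0,0,1)$ of $\om$ is dominant. The vector is unique up to a
factor since $\CC^3\otimes F$ is multiplicity free.

Conversely, in types I and II the vector $\om_\la$ is highest, and its
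coefficients are $v_n=\pt_ng$ with $g=x_1^{p+1}/(p+1)$ and $g=\pt_3^{q-1}$
respectively. In both cases $G_{km}$ acts as the composition
$x_k\circ\pt_m$, where in type II $\pt_m$ is a multiplication operator and
$x_k$ is minus the derivative with respect to $\pt_k$. Thus \eqref{eq:sym}
follows from $\pt_m\pt_n=\pt_n\pt_m$.

\smallskip
{\bf Degree 2.} For $\om=\ds_2\ds_3v_1+\ds_3\ds_1v_2+\ds_1\ds_2v_3$ we have
\[
X_{kl}\om=\ds_iG'_{ki}v_l+\ds_jG'_{kj}v_l
+\ds_l(\delta_{kl}v_l-G_{ki}v_i-G_{kj}v_j).
\]
The equations with $k\ne l$ give $G_{ii}v_l=-v_l$, and also
$G_{km}v_m=-G_{kk}v_k$ for all $k\ne m$. The equation with $k=l$ then gives
$v_l=-2G_{ll}v_l$. Hence $(G_{ll}-G_{ii})v_l=\frac12v_l$. The eigenvalues of
$G_{ll}-G_{ii}$ on $F$ are integers, so $\om=0$.

\smallskip
{\bf Degree 3.} Here $\om=av$ and
$X_{kl}\om=-\ds_l(\ds_iG'_{ki}v+\ds_jG'_{kj}v)$. These vectors all vanish if
and only if every $G'_{km}$ annihilates $v$. This is type III.
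\end{proof}

Let $s\in\tM$ be a highest singular vector of weight $\si$. Since $\tM$ is a
sum of finite-dimensional $\fl$-modules, $U(\fl)s$ is isomorphic to $F(\si)$.
It is annihilated by $L_+$ and by $e_3$. So there is a map
\[
\pi_s:K(\si)\longrightarrow\tM,\qquad \pi_s(v_\si)=s,
\]
which commutes with $\La^+$, $\fl$ and $\fg_1^-$, and whose image is
annihilated by $e_3$. If $\si$ is special, we put
\[
Rs=\pi_s(\om_\si).
\]
For example, $Rs=\ds_1s$ in type I and $Rs=as$ in type III. By
Lemma~\ref{L:W} and \eqref{eq:crit}, $Rs$ is either zero or a highest
singular vector of weight $\si'$. Moreover,
\begin{equation}\label{eq:QR}
Q_\si Rs=as .
\end{equation}

\begin{Lemma}\label{L:Q}
{\rm(a)} For special $\si$, multiplication by $Q_\si$ is injective on the
space of singular vectors of weight $\si'$ in $\tM$.

{\rm(b)} Let $w\in\tM$ be a highest singular vector with $aw=0$. Then $w$ has
weight $\si'$ for some special $\si$, and $Q_\si w$ is a highest vector
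annihilated by $\ds_1,\ds_2,\ds_3$.
\end{Lemma}

\begin{proof}
(a) If $w$ is singular of weight $\mu$ and $(i,j,l)$ is cyclic, then
\[
X_{lj}X_{li}\,\ds_i\ds_jw=-\mu_lX_{lj}\ds_iw=\mu_l^2w .
\]
For $\mu=\si'$ and $Q_\si=\ds_i\ds_j$, the number $\mu_l$ is $p+1$ in type I
and $-q$ in type II, so it is not zero. In type III there is nothing to
prove.

(b) Let $\mu$ be the weight of $w$. The kernel of $\pi_w$ is graded and
stable under $\fl$ and $\fg_1^-$. It contains $av_\mu$ and is zero in degree
$0$. A highest vector in its lowest non-zero component is annihilated by
$\fg_1^-$. By Lemma~\ref{L:W}, $\mu$ is special and $\pi_w(\om_\mu)=0$. The
table shows that every special weight is of the form $\si'$, and $Q_\si w\ne0$
by (a). There are three cases.

If $\mu=(-1,-1,-q)$ with $q\ge1$, then $Q_\si w=\ds_1\ds_2w$. This vector is
highest, and all $\ds_i$ annihilate it because $aw=0$.

If $\mu=(p+1,0,0)$ with $p\ge0$, then $\ds_1w=\pi_w(\om_\mu)=0$. So all
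$\ds_i$ annihilate $Q_\si w=\ds_2\ds_3w$. This vector is highest because
$G_{12}$ sends it to $\ds_1\ds_3w=0$ and $G_{23}$ sends it to
$\ds_2\ds_2w=0$.

If $\mu=0$, then $Q_\si w=w$, $\ds_1w=0$ and $\fl w=0$. Hence
$\ds_iw=G_{i1}\ds_1w=0$ for all $i$.
\end{proof}

\section{From $\La^+$ to $\La^-$: the basic singular vectors.}

\begin{Definition}
A highest singular vector $s\in\tM$ is \emph{basic} if
$s(0)\in\La^-\otimes F$.
\end{Definition}

For $\om\in\La_n^+\otimes F$, let $\om^*\in\tM$ be the result of the
substitution $\ds_i^+\mapsto\ds_i^--t\ds_i^+$. By Lemma~\ref{L:easy}(a), the
vectors $\om^*$ are exactly the vectors annihilated by $e_3$ whose value at
$t=0$ lies in $\La_n^-\otimes F$. The map $\om\mapsto\om^*$ is injective,
commutes with $s\ell(3)$, and lowers weights by $n\one$.

We identify $F(\la+\kappa\one)$ with $F(\la)$ as a vector space, by adding
$\kappa\delta_{km}$ to the action of $G_{km}$. This also identifies
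$K(\la+\kappa\one)$ with $K(\la)$.

\begin{Lemma}\label{L:star}
The vector $\om^*$ is singular if and only if $\om$, regarded as an element
of $K(\la-(r+1)\one)$, is annihilated by $\fg_1^-$.
\end{Lemma}

\begin{proof}
Fix $X=X_{kl}$, and let $\iota$ be the odd derivation of $\La^+$ with
$\iota\ds_i^+=\ep_{lik}$. We write $X\om$ for the action in $K(\la)$. By
\eqref{eq:Xd}, the action in $K(\la+\kappa\one)$ is then
$X\om+\kappa\,\iota\om$.

Let $\om(\tau)=\sum_j\tau^j\om_j$ be the result of the substitution
$\ds_i^+\mapsto\ds_i(\tau)$, so that $\om^*=\sum_j(-t)^j\om_{n-j}$. The
relations in the left column of \eqref{eq:dd}--\eqref{eq:Xd} are the only
ones needed to compute $X\om$. They remain true when $\ds_i^+$ is replaced by
$\ds_i(\tau)$ and $G_{km}$ by $G_{km}+\tau\delta_{km}f_3$. By \eqref{eq:Ft},
the latter element acts on $F[t]$ as
$G_{km}|_F+\delta_{km}(\tau f_3-t\pt_t)$. So the same computation applies,
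with the operator $\tau f_3-t\pt_t$ in place of $\kappa$:
\[
X\bigl(\om(\tau)t^j\bigr)=(X\om)(\tau)\,t^j
+(\iota\om)(\tau)\bigl(\tau(r-j)t^{j+1}-jt^j\bigr).
\]
Take the coefficient of $\tau^{n-j}$, multiply by $(-1)^j$ and sum over $j$.
Since $X\om$ and $\iota\om$ have degree $n-1$, we obtain
\begin{align*}
X(\om^*)&=\sum_{j=1}^n(-t)^j
\bigl(X\om-j\,\iota\om-(r-j+1)\,\iota\om\bigr)_{n-j}\\
&=-t\,\bigl(X\om-(r+1)\,\iota\om\bigr)^* .
\end{align*}
The lemma now follows from \eqref{eq:crit}.
\end{proof}

Lemmas~\ref{L:W} and \ref{L:star} give all basic vectors: one applies $*$ to
the three vectors of Definition~\ref{D:special} and adds $2r+2$ to $\theta$.

\begin{Corollary}\label{C:basic}
Up to a factor, the basic vectors are $s_0=v_\la$, for arbitrary $\la$ and
$r$, and the following ones, for any $r\ge0$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\qquad\text{vector}&F&\theta&\text{weight}\\ \hline
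s_1=(\ds_1^--t\ds_1^+)x_1^p&p\ge0&2r+2&(p+r+1,\,r,\,r)\\
s_2=(\Delta^--t\Delta^+)\pt_3^{q-1}&q\ge1&2r&(r-1,\,r-1,\,r-q)\\
s_3=d-tc+t^2b-t^3a&p=q=0&2r&(r-2,\,r-2,\,r-2)
\end{array}
\]
\end{Corollary}

For small $r$ these vectors lie outside $M(V)$. This is the reason for
introducing $\tM$.

\section{Reduction to the basic vectors.}

\begin{Proposition}\label{P:red}
Every highest singular vector $w\in M(V)$ is either basic or equal to $Rs$
for a basic vector $s\in\tM$ of special weight.
\end{Proposition}

\begin{proof}
Put $Q=a$ if $aw\ne0$. Otherwise put $Q=Q_\si$, with $\si$ as in
Lemma~\ref{L:Q}(b). In both cases $u=Qw$ is a highest vector annihilated by
all $\ds_i^+$. As $u(0)$ is an eigenvector of $h_3$,
Lemma~\ref{L:easy}(a),(c) give an integer $n$ and a non-zero
$\eta\in\Sym\La_n^-\otimes F$ such that
\begin{equation}\label{eq:as}
u=as,\qquad s=\exp(-t\ad e_3)\,\eta .
\end{equation}
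The vector $s$ is highest, because $a$ commutes with $s\ell(3)$ and is
injective on $\Sym\La^-\otimes F$. We shall show that $s$ is basic.

\smallskip
{\bf Step 1.} \emph{The vector $u$ is annihilated by $\fg_1^+$ and by the
vector fields $H_i=x_ih_3\in\fg_2$, and its $h_3$-weight $m$ is positive.}

Let $\fp=\CC e_3+\fg_1^++\langle H_1,H_2,H_3\rangle$. Comparing degrees and
$h_3$-weights, we find
\begin{equation}\label{eq:p}
[H_i,\ds_j^+]\in\fg_1^+,\qquad [\fg_1^+,\ds_j^+]\subset\CC e_3,\qquad
[e_3,\ds_j^+]=0 .
\end{equation}
So the space of vectors annihilated by $\fp$ is stable under $\La^+$. It
contains $w$, and hence $u$.

Since $M(V)$ is a sum of finite-dimensional $s\ell(2)$-modules, the
$h_3$-weight of $w$ is non-negative. Thus $m>0$ unless $Q=1$ and $f_3w=0$. In
that case $w$ would be annihilated by all $\ds_i^+$ and all
$\ds_i^-=[f_3,\ds_i^+]$, and so by $\fg_{-2}$. This is impossible, as $M(V)$
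is a free $\Sym$-module.

\smallskip
{\bf Step 2.} \emph{$\eta\in\La_n^-\otimes F$.}

Write the elements of $\tM$ as polynomials in the $\hpt_i$ with coefficients
in $\La^+\La^-\otimes F[t]$. Let $\tM_k$ consist of the elements whose
coefficients have degree $\le k$. By \eqref{eq:dd}, reordering a product of
elements of $\fg_{-1}$ does not increase the number of odd factors. So
$u\in\tM_{n+3}$ by \eqref{eq:as}.

Every coefficient $y$ of $u$ has $h_3$-weight $m$, and
$[H_i,\hpt_j]=-\delta_{ij}h_3$. Hence for $P\in\Sym$
\[
H_i(Py)=-m\,\frac{\pt P}{\pt\hpt_i}\,y+P\,H_iy .
\]
The vector $H_iy$ has degree $\le n+1$, so the last term lies in $\tM_{n+1}$.
As $H_iu=0$ and $m\ne0$, we get $\pt u/\pt\hpt_i\in\tM_{n+1}$. Setting $t=0$
gives $a\,\pt\eta/\pt\hpt_i\in\tM_{n+1}$. But all coefficients of this vector
have degree $n+3$, so it is zero. By Lemma~\ref{L:easy}(c),
$\pt\eta/\pt\hpt_i=0$ for all $i$.

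In particular, $s$ has degree $n$ and $h_3$-weight $r-n$.

\smallskip
{\bf Step 3.} \emph{The vector $s$ is singular.}

Let $X\in\fg_1^+$. From \eqref{eq:p} and $e_3s=0$ we get $aXs=-Xas=-Xu=0$.
The vector $Xs$ has degree $n-1$ and $h_3$-weight $r-(n-1)$. So $(Xs)(0)$
lies in $\La_{n-1}^-\otimes F$ by Lemma~\ref{L:easy}(b), and it vanishes by
Lemma~\ref{L:easy}(c). Since $[e_3,X]=0$, we have $e_3Xs=0$, and therefore
$Xs=0$ by Lemma~\ref{L:easy}(a).

Now let $X\in\fg_1^-$. Then $e_3Xs=[e_3,X]s=0$ by what we have just proved.
The vector $Xs$ has degree $n-1$ and $h_3$-weight $r-n-1$. So $(Xs)(0)=0$ by
Lemma~\ref{L:easy}(b), and again $Xs=0$. Thus $s$ is basic.

\smallskip
{\bf Step 4.} \emph{Return to $w$.}

If $Q=a$, then $aw=as\ne0$ shows that $w$ has degree $n$ and $h_3$-weight
$r-n$. By Lemma~\ref{L:easy}(b), $w$ is itself basic.

If $Q=Q_\si$, then $w$ has weight $\si'$, and $as=Q_\si w$ has weight
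$\si+\one$. So $s$ has the special weight $\si$. By \eqref{eq:QR},
$Q_\si(w-Rs)=0$, and Lemma~\ref{L:Q}(a) gives $w=Rs$.
\end{proof}

\section{The list of singular vectors.}

We keep the numbering of the families used in \cite{KR3}.

\begin{Theorem}[Kac--Rudakov]\label{T:main}
Let $V$ run over all finite-dimensional irreducible $\fg_0$-modules. Up to a
factor, the non-trivial highest singular vectors in the modules $M(V)$ are
exactly the following, where $t^j$ stands for $z_+^{r-j}z_-^j[\theta]$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{r|l|c|l}
&\qquad\text{vector}&\theta&\qquad\text{parameters}\\ \hline
\mathrm{1a}&\ds_1^+x_1^p&0&p\ge0,\ q=0,\ r\ge0\\
\mathrm{1b}&(t\ds_1^+-\ds_1^-)x_1^p&2r+2&p\ge0,\ q=0,\ r\ge1\\
2&\ds_1^+\ds_1^-x_1^p&2&p\ge0,\ q=0,\ r=0\\
3&a&-2&p=q=0,\ r\ge0\\
4&t^3a-t^2b+tc-d&2r&p=q=0,\ r\ge3\\
5&\ds_1^-(t^2a-tb+c)&4&p=q=0,\ r=2\\
6&t\hD a-(da+\hD b)&2&p=q=0,\ r=1\\
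7&\Delta^+\pt_3^{q-1}&-2&p=0,\ q\ge1,\ r\ge0\\
8&(t\Delta^+-\Delta^-)\pt_3^{q-1}&2r&p=0,\ q\ge1,\ r\ge1\\
9&\ds_1^+(t\Delta^+-\Delta^-)&2&p=0,\ q=1,\ r=1\\
10&\Delta^-\Delta^+\pt_3^{q-2}&0&p=0,\ q\ge2,\ r=0\\
11&b\,\Delta^+&0&p=0,\ q=1,\ r=0
\end{array}
\]
\end{Theorem}

\begin{Remark}
In the arXiv version of \cite{KR3}, the statement of the theorem has
$\theta=0$ in case~6. This is a misprint: the proof given there arrives at
$\theta=2$, which is also the value in \cite{KR2}. Notice also that we have
placed no condition on $\la$, so the theorem includes the result of
\cite{KR1} that there are no non-trivial singular vectors when $pq\ne0$.
\end{Remark}

\begin{proof}
If $s$ is basic of special weight, then $as\ne0$ by Lemma~\ref{L:easy}(c). So
$Rs\ne0$ by \eqref{eq:QR}, and $Rs$ is a highest singular vector. In view of
Proposition~\ref{P:red}, it remains to go through Corollary~\ref{C:basic} and
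to write out those vectors $s$ and $Rs$ that lie in $M(V)$, that is, have
degree $\le r$ in $t$. We shall use the relations
\begin{gather*}
\ds_i^+a=0,\qquad \ds_i^+b=-\ds_i^-a,\qquad \ds_i^+c=-\ds_i^-b,\qquad
\ds_i^+d=-\ds_i^-c,\\
a\,\ds_i^+=0,\qquad a\,\ds_i^-=-b\,\ds_i^+,
\end{gather*}
which are coefficients of $\ds_i(\tau)A(\tau)=A(\tau)\ds_i(\tau)=0$. By
\eqref{eq:dd} we also have $(\Delta^+)^2=0$ and
$\Delta^+\Delta^-=-\Delta^-\Delta^+$.

\smallskip
{\bf Case} $s_0$. This vector is trivial. For special $\la$ we have
$Rs_0=\om_\la$, which gives (1a), (7) and (3).

\smallskip
{\bf Case} $s_1$. This vector lies in $M(V)$ exactly when $r\ge1$, which
gives (1b). Its weight is special only for $r=0$. It is then of type I, and
$Rs_1=\ds_1^+s_1$ is (2).

\smallskip
{\bf Case} $s_2$. This vector lies in $M(V)$ exactly when $r\ge1$, which
gives (8). Its weight is special in three situations.

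For $r=q=1$ it is of type I, and $Rs_2=\ds_1^+s_2$ gives (9).

For $r=0$, $q\ge2$ it is of type II. The map $\pi_{s_2}$ sends a form $g$ of
degree $q-1$ to $(\Delta^--t\Delta^+)g$. So
\[
Rs_2=\Delta^+(\Delta^--t\Delta^+)\pt_3^{q-2}=-\Delta^-\Delta^+\pt_3^{q-2},
\]
which gives (10).

For $r=0$, $q=1$ it is of type III, and $Rs_2=as_2=a\Delta^-=-b\Delta^+$
gives (11).

\smallskip
{\bf Case} $s_3$. This vector lies in $M(V)$ exactly when $r\ge3$, which
gives (4). Its weight is special in two situations.

For $r=2$ it is of type I, and $Rs_3=\ds_1^+s_3=-\ds_1^-(c-tb+t^2a)$ gives
(5).

For $r=1$ it is of type III. The $h_3$-weights of $U(L_-)$ are at most $3$,
so $a^2=ab=ba=0$, and
\[
Rs_3=as_3=a\,d-t\,a\,c\in M(V).
\]
Let us check that this is the expression (6). Applying $\exp(\tau\ad f_3)$ to
$ab=ba=0$ gives $A(\tau)A'(\tau)=A'(\tau)A(\tau)=0$. The coefficients of
$\tau$ and $\tau^2$ yield
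\[
ac=ca,\qquad bc+cb=-(a\,d+d\,a).
\]
Moving the factors $\ds_i^+$ to the right in
$c=\ds_1^+\ds_2^-\ds_3^-+\ds_1^-\ds_2^+\ds_3^-+\ds_1^-\ds_2^-\ds_3^+$ by
\eqref{eq:dd}, we get $c\equiv-\hD$ modulo $\sum_iU(L_-)\ds_i^+$. Hence
$ac=ca=-\hD a$. Applying $\ad f_3$ to $ac+ca=-2\hD a$, we get
\[
bc+cb+3(a\,d+d\,a)=-2\hD b,
\]
that is, $a\,d+d\,a=-\hD b$. Therefore $Rs_3=t\hD a-(da+\hD b)$, which is
(6).

All the vectors $Rs$ found above lie in $M(V)$, and the basic vectors are
exhausted. The theorem is proved.
\end{proof}

\end{document}
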